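\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lord}{\operatorname{ord}^{\log}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

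\begin{document}

\title[Adjoint foliated minimal models]
{Nef dimension of adjoint foliated minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be any foliation on a projective klt log variety $(X,B)$.
Assume that $K=(1-t)K_X+tK_\cF+B$, with $0\le t<1$, is nef and has klt
singularities. We show that $K$ is semi-ample if and only if its
numerical and nef dimensions are equal. Using the Generalised
Abundance theorem, we deduce that $K$ is semi-ample whenever $K_X+B$
is pseudo-effective, in particular whenever $X$ is not uniruled.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An {\em adjoint foliated minimal model} consists of a complex
projective klt log variety $(X,B)$, a foliation $\cF$ on $X$ and a
rational number $0\le t<1$, such that
$$
K=(1-t)K_X+tK_\cF+B
$$
is nef and has klt singularities (Definition~\ref{afs}). For $t=0$
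these are the usual klt log minimal models. The abundance problem
asks whether some multiple of $K$ is base point free.

A necessary condition is that the numerical dimension $\nu(X,K)$
equal the nef dimension $n(X,K)$, the dimension of the base of the
nef reduction~\cite{Ts,BCE}. For $t=0$, Ambro proved abundance when
$n(X,K)\le 3$ (\cite[Theorem 0.1]{Am}, and~\cite{Am05} for pairs).
Recent preprints of OpenAI remove this bound~\cite{OA1}, and prove
the Generalised Abundance Conjecture of Lazi\'c and
Peternell~\cite{LP,OA2}. For $t>0$, minimal model theory has been
developed for surfaces (Spicer, Svaldi~\cite{SS}), for algebraically
integrable foliations (Cascini et al.~\cite{CHL}), and in corank one
on threefolds~\cite{Cor}.

Our main result extends Ambro's theorem to all $t<1$ and all
foliations. There is no condition on the dimension, the nef
dimension, the rank or the leaves.

\begin{thm}\label{main}
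Let $(X,\cF,B,t)$ be an adjoint foliated minimal model such that
$K_X+B$ is pseudo-effective. Then $K$ is semi-ample.
\end{thm}

The hypothesis is automatic if $t=0$, or if $X$ is not uniruled. For
example, let $\cF$ be a log canonical foliation on a non-uniruled
projective manifold, and let $s\ge 0$ be rational. Then $K_X+sK_\cF$
is semi-ample as soon as it is nef.

The proof uses~\cite{OA2,OA3}, so it is not a new proof of the case
$t=0$. These preprints serve only to show that $\nu(X,K)=n(X,K)$. The
rest is the following criterion, which does not depend on them and
needs no pseudo-effectivity.

\begin{thm}\label{num}
Let $(X,\cF,B,t)$ be an adjoint foliated minimal model. Then $K$ is
semi-ample if and only if $\nu(X,K)=n(X,K)$. In particular, $K$ is
semi-ample if $n(X,K)\le 1$, and $K\equiv 0$ implies $K\sim_\Q 0$.
\end{thm}

Theorem~\ref{main} fails for $t=1$, because of the Hilbert modular
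foliations~\cite{McQ}. It also fails without the pseudo-effectivity
of $K_X+B$, already for $n(X,K)=3$ (Section~\ref{ex}). We do not know
whether this hypothesis can be removed when $n(X,K)=2$.

The plan of the proof is that of~\cite{Am}: trivialize $K$ on the
fibers of the nef reduction, and then find a log variety on its base.
The Hodge theoretic results used there do not apply to $K$. Their
replacement starts from a bound for the asymptotic multiplicities of
the canonical class of a foliation (Theorem~\ref{forms}). Iterating
this bound, we write $K/(1-t)$ as a limit of log canonical divisors
with uniformly klt boundaries. Such a limit suffices to lift
translations of the Albanese variety to a $K$-trivial fiber, by the
method of Cao~\cite{Cao}. The klt condition excludes tori from the
resulting group, and this forces $K$ to be torsion on the fiber.
Finally, we construct the boundary on the base from Bergman kernel
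metrics, in the spirit of Berndtsson and P\u aun~\cite{BP}.

\section{Preliminary}

Varieties are defined over $\C$, and divisors have rational
coefficients. A {\em log variety} $(X,B)$ is a normal projective
variety with a divisor $B\ge 0$ such that $K_X+B$ is $\Q$-Cartier.
Its log discrepancy at a prime divisor $E$ over $X$ is $a_E(X,B)$.

A nef divisor $D$ on $X$ has a {\em nef reduction}~\cite{Ts,BCE}.
This is a dominant rational map $X\dashrightarrow T$, proper with
connected fibers over a dense open subset of $T$. The divisor $D$ is
numerically trivial on its general fiber, and a curve through a very
general point is contracted if and only if it is $D$-trivial. One
sets $n(X,D)=\dim T$. Then $\nu(X,D)\le n(X,D)$, with equality if $D$
is numerically equivalent to a semi-ample divisor.

Let $\cF\subseteq T_X$ be a saturated subsheaf of corank $q$. We never
use its integrability. Let $\alpha$ be a rational $q$-form defining
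$\cF$, and let $(\alpha)$ be its divisor of zeros and poles. Set
$$
N=-(\alpha),\qquad K_\cF=K_X+N.
$$
For $E=\{z=0\}$ on a smooth model, let $\lord_E\alpha$ be the largest
integer $v$ such that $z^{-v}\alpha$ lies in $\Omega^q(\log E)$ at
the generic point of $E$. If $N$ is $\Q$-Cartier, the number
$$
v_E(\cF)=\lord_E\alpha+\mult_E N
$$
is independent of $\alpha$.

\begin{defn}\label{afs}
Let $(X,B)$ be a klt log variety, let $N$ be $\Q$-Cartier, and let
$t\in[0,1)\cap\Q$. We call $(X,\cF,B,t)$ an {\em adjoint foliated
minimal model} if $K=K_X+B+tN$ is nef and
\begin{equation}\label{klt}
a_E(X,B)-t\,v_E(\cF)>0
\end{equation}
for every prime divisor $E$ over $X$.
\end{defn}

Condition~\eqref{klt} is the klt condition of~\cite{CHL}. A foliation
is log canonical when $v_E(\cF)\le a_E(X,0)$ for all $E$. In this
case~\eqref{klt} holds for $B=0$ and all $t<1$.

For a pseudo-effective $\Q$-Cartier divisor $Q$, we denote by
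$\sigma_E(Q)$ Nakayama's asymptotic multiplicity~\cite[III.1]{Na}. It
is homogeneous, convex and lower semi-continuous in the numerical
class of $Q$, and it vanishes on nef classes. It is at most the
Lelong number along $E$ of any positive current in $c_1(Q)$. Adding
an effective exceptional divisor $Z$ to a birational pullback of $Q$
increases $\sigma_E$ by $\mult_EZ$. We also need the following
relative version.

\begin{lem}[{\cite[III.5.15, III.5.16]{Na},
\cite[Lemma 2.16]{GL}}]\label{deg}
Let $f\colon Y\to T$ be a contraction of normal projective varieties,
with $T$ smooth, and let $Q$ be pseudo-effective on $T$. Let
$R\ge 0$ be a vertical $\Q$-Cartier divisor whose support contains no
fiber over a codimension one point of $T$. If a prime divisor $E$
over $Y$ restricts to the divisorial valuation $e\mult_\Gamma$ of
$T$, then
$$
\sigma_E(f^*Q+R)=e\,\sigma_\Gamma(Q)+\mult_ER .
$$
\end{lem}

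We quote three more results.

\begin{thm}[Campana, P\u aun]\label{cp}
Let $(X,\Delta)$ be a klt log variety with $K_X+\Delta$
pseudo-effective. Then the Weil divisor $K_\cF+\Delta$ is
pseudo-effective, for every saturated $\cF\subseteq T_X$.
\end{thm}

Indeed, on a log resolution the quotients of the orbifold cotangent
bundle have pseudo-effective determinant~\cite[Theorem 1.3]{CP}.
Apply this to the quotient by the saturation of the conormal sheaf of
$\cF$, and push forward.

\begin{thm}[Choi, Jang, Kim, Lee]\label{pklt}
Let $(X,B)$ be a klt log variety, and let $L$ be a pseudo-effective
$\Q$-Cartier divisor with $\inf_E(a_E(X,B)-\sigma_E(L))>0$.
\begin{itemize}
\item[(1)] If $L$ is big, then $(X,B+\Delta)$ is klt for some
effective $\Delta\sim_\Q L$.
\item[(2)] For small $\epsilon>0$, the divisor $(1+\epsilon)L$
satisfies the same hypothesis.
\end{itemize}
\end{thm}

Part (1) is~\cite[Theorem 1.1]{CJK}, and part (2) is the corollary
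stated after~\cite[Theorem 1.1]{CJKL}. Both rest on Xu's theorem on
quasi-monomial valuations~\cite{Xu}.

\begin{thm}[{Berndtsson, P\u aun~\cite[Theorem 0.2]{BP}}]\label{bp}
Let $f\colon Y\to T$ be a contraction of smooth projective varieties,
and let $\Delta\ge 0$ with $m\Delta$ integral. View a section $s$ of
$m(K_{Y_y}+\Delta|_{Y_y})$ as a meromorphic pluricanonical form, and
set $\|s\|=\int_{Y_y}|s|^{2/m}$. Assume that the general fiber has a
section with $0<\|s\|<\infty$. Then $K_{Y/T}+\Delta$ has a
semi-positive singular metric whose local weight $\Psi$ satisfies
$$
\Psi\ge \tfrac1m\log|s|^2-\log\|s\|
$$
on the general fiber, for all such $s$.
\end{thm}

\section{Asymptotic multiplicities}

\begin{thm}\label{forms}
Let $(X,\Delta)$ be a $\Q$-factorial klt log variety with
$K_X+\Delta$ nef, and let $\cF\subseteq T_X$ be saturated. Then
$$
\sigma_E(K_\cF+\Delta)\le v_E(\cF)
$$
for every prime divisor $E$ over $X$.
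\end{thm}

The divisor $K_\cF+\Delta$ need not have a Zariski decomposition, so
we work with Trusiani's special Fujita approximations.

\begin{lem}\label{fuj}
Let $Q$ be a big divisor on a smooth projective $d$-fold $V$, and let
$Z\ge 0$ satisfy $\vol(Q+Z)=\vol(Q)$. For every $\eta>0$ there are a
resolution $g\colon Y\to V$ and a decomposition $g^*Q\sim_\Q P+R$,
with $P$ ample and $R\ge 0$, such that
$$
P^d\ge\tfrac12\vol(Q),\qquad P^{d-1}\cdot(R+g^*Z+K_{Y/V})<\eta .
$$
\end{lem}

\begin{proof}
By~\cite[Theorem B, Lemma 4.3]{Tr}, there is a sequence of such
decompositions with $P^d\to\vol(Q)$ and $P^{d-1}\cdot K_{Y/V}\to 0$.
Then $P^{d-1}\cdot R\to 0$ by~\cite[Theorem 4.1]{BDPP}. For
$0<s<1$, \cite[Corollary 3.4]{BFJ} gives
$$
\vol(Q)=\vol(Q+sZ)\ge P^d+d\,s\,P^{d-1}\cdot g^*Z-Cs^2,
$$
with $C$ independent of the decomposition. Hence
$P^{d-1}\cdot g^*Z\to 0$.
\end{proof}

In the next proof, the regularization in Step 1 follows
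Guenancia~\cite{Gu}. The use of an auxiliary Monge--Amp\`ere equation
in Step 2 is an idea of Guo, Phong and Tong~\cite{GPT}; see also
Guedj, T\^o~\cite{GT}.

\begin{proof}[Proof of Theorem~\ref{forms}]
The divisor $K_\cF+\Delta$ is pseudo-effective by Theorem~\ref{cp}. By
lower semi-continuity, we may add a small general ample divisor to
$\Delta$. So we assume that $D=K_X+\Delta$ is ample and $N+D$ is big.

Let $\pi\colon V\to X$ be a log resolution containing $E$, and let
$d=\dim V$. Write $K_V+\Delta_V=\pi^*D+Z$, where $(V,\Delta_V)$ is a
klt log variety and $Z\ge 0$ is exceptional. The form $\alpha$ is a
section of $\Omega^q_V(N_V)$ for some integral divisor
$N_V=\pi^*N+Z_1$, with $Z_1\ge 0$ exceptional. Let $v$ be the
logarithmic order of this section along $E$. Set $Q=N_V+\pi^*D$ and
$\sigma=\sigma_E(Q)$. Then
$$
v=v_E(\cF)+\mult_EZ_1,\qquad \sigma=\sigma_E(N+D)+\mult_EZ_1,
$$
so we must prove $\sigma\le v$. Note that $\vol(Q+Z)=\vol(Q)$.

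Fix a semi-positive form $\omega_D\in c_1(\pi^*D)$ and a smooth
metric on $N_V$ with curvature $\theta_N$. Put
$\theta=\theta_N+\omega_D\in c_1(Q)$. For a divisor $G\ge 0$, choose a
smooth form $\theta_G$ and a function $\ell_G$ with
$\theta_G+dd^c\ell_G=[G]$. There is a probability measure
$\mu=e^{\ell_Z-\ell_{\Delta_V}}dV$, with $dV$ a smooth volume form,
such that
$$
\Ric\mu=[\Delta_V]-[Z]-\omega_D .
$$
Its density is in $L^p$ for some $p>1$. Let $\cP$ be the set of
$\theta$-psh functions on $V$ with supremum $0$. By Skoda's uniform
integrability theorem, there are $c,C>0$ with
\begin{equation}\label{skoda}
\int_Ve^{-c\rho}dV\le C,\qquad \int_V|\rho|\,d\mu\le C
\qquad(\rho\in\cP).
\end{equation}
Below, constants $C$ depend only on the data on $V$. Constants
$C_\kappa$ may also depend on a parameter $\kappa\ge 1$.

\medskip
{\em Step 1: a Bochner inequality with small error.}
Given $\eta>0$, take $Y,P,R$ as in Lemma~\ref{fuj}, and omit $g^*$
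from the notation. Put $Z'=Z+K_{Y/V}$, so that
$\mu=e^{\ell_{Z'}-\ell_{\Delta_V}}dV_Y$. Let $G$ range over
$\Delta_V,Z',R$, let $k$ clear their denominators, and set
$$
\ell_{G,\epsilon}=\tfrac1k\log(e^{k\ell_G}+\epsilon),\qquad
\theta_{G,\epsilon}=\theta_G+dd^c\ell_{G,\epsilon}.
$$
Then $\theta_{G,\epsilon}\ge\epsilon(e^{k\ell_G}+\epsilon)^{-1}
\theta_G\ge-\chi_\epsilon\omega_Y$, where $\omega_Y$ is a large
K\"ahler form on $Y$ and
$\chi_\epsilon=\sum_G\epsilon(e^{k\ell_G}+\epsilon)^{-1}$.

Let $\mu_\epsilon$ be the probability measure proportional to
$e^{\ell_{Z',\epsilon}-\ell_{\Delta_V,\epsilon}}dV_Y$. Since
$(x+\epsilon)/(y+\epsilon)\le\max(x/y,1)$, these densities are
bounded in $L^{p'}(Y)$ for some $p'>1$, and $\mu_\epsilon\to\mu$ in
total variation. By Yau's theorem there is a K\"ahler form
$\omega_\epsilon\in c_1(P)$ with
$\omega_\epsilon^d=(P^d)\mu_\epsilon$.

For fixed $Y$, the potentials of $\omega_\epsilon$ are uniformly
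bounded~\cite{Ko}. By the Chern--Levine--Nirenberg inequality, so are
the integrals $\int|\ell_G|\,\omega_Y\wedge\omega_\epsilon^{d-1}$.
The functions $\chi_\epsilon$ are bounded, and tend to zero locally
uniformly off the divisors $G$. Therefore
$\int\chi_\epsilon\omega_Y\wedge\omega_\epsilon^{d-1}\to 0$. Fix
$\epsilon$ so small that this integral, the total variation of
$\mu_\epsilon-\mu$, and $\mu\{\ell_{R,\epsilon}>\ell_R+1\}$ are all
less than $\eta$. Write $\omega=\omega_\epsilon$ and
$\Box=\tr_\omega dd^c$.

Define $\varphi\in\cP$ by $\theta+dd^c\varphi=\omega+[R]$ on $Y$. The
function $\varphi'=\varphi-\ell_R+\ell_{R,\epsilon}\ge\varphi$ is
smooth on $Y$. Let $|\alpha|$ be the norm given by $\omega$ and the
metric of $N_V$, and put $u=\log|\alpha|^2-\varphi'$. We have
$$
\Ric\omega=\theta_{\Delta_V,\epsilon}-\theta_{Z',\epsilon}-\omega_D
\ge-\gamma,\qquad
\gamma=\omega_D+\theta_{Z',\epsilon}+\chi_\epsilon\omega_Y\ge 0 .
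$$
So any sum of $q$ eigenvalues of $\Ric\omega$ is at least
$-\tr_\omega\gamma$. The Bochner formula gives
$\Box\log|\alpha|^2\ge-\tr_\omega(\gamma+\theta_N)$ where
$\alpha\ne 0$. Since $dd^c\varphi'=\omega+\theta_{R,\epsilon}-\theta$,
\begin{equation}\label{boch}
\Box u\ge-d-F,\qquad F\ge 0,\qquad \int F\,d\mu_\epsilon\le C\eta,
\end{equation}
where $F=\tr_\omega(\theta_{Z',\epsilon}+\theta_{R,\epsilon}
+2\chi_\epsilon\omega_Y)$.

Fix a K\"ahler form $\omega_V\ge\theta$ on $V$. Then
$|\alpha|^2\omega^d\le C\omega_V^q\wedge\omega^{d-q}$, and
$\{\omega_V\}-P$ is pseudo-effective. Hence
\begin{equation}\label{l2}
\int|\alpha|^2d\mu_\epsilon\le C .
\end{equation}

\medskip
{\em Step 2: if $\eta$ is small in terms of $\kappa$, there is
$\rho\in\cP$ such that}
\begin{equation}\label{key}
\log|\alpha|^2\le\varphi-\rho/\kappa+C_\kappa
\end{equation}
{\em outside a set of $\mu$-measure at most $C_\kappa\eta$.}

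The function $w=\kappa\log(1+e^u)$ is smooth, and
$\Box w\ge-\kappa(d+F)$. Put $\Lambda=2(\kappa+2)^d$ and
$\Phi(x)=\Lambda e^x/(1+e^x)$. As $\Phi$ is increasing and takes the
value $1$, \cite[Theorem 4]{Yau} provides a K\"ahler form
$\omega+dd^c\psi$ with
$$
(\omega+dd^c\psi)^d=\Phi(h)\,\omega^d,\qquad h=\psi+w .
$$
On $\{h>0\}$ we have $\Box\psi\ge d\,\Phi(h)^{1/d}-d\ge d(\kappa+1)$,
hence $\Box h\ge d-\kappa F$. By Stokes' theorem,
$\int_{\{h>s\}}\Box h\,d\mu_\epsilon\le 0$ for regular values $s$.
Letting $s$ decrease to $0$ and using~\eqref{boch}, we get
$\mu_\epsilon\{h>0\}\le C\kappa\eta$.

Since $\int\Phi(h)d\mu_\epsilon=1$, the set $\{\Phi(h)\ge\frac12\}$
has $\mu_\epsilon$-measure at least $1/(2\Lambda)$. Suppose
$\eta<1/(8\Lambda)$. By~\eqref{skoda} and~\eqref{l2}, this set
contains a point where $|\alpha|^2\le C_\kappa$ and
$\varphi\ge-C_\kappa$. At that point $w\le C_\kappa$ and
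$\psi=h-w\ge-C_\kappa$. Thus $S=\sup(\varphi+\psi)\ge-C_\kappa$.

The function $\rho=\varphi+\psi-S$ descends to an element of $\cP$.
On $\{h\le 0\}$,
$$
\kappa u\le w\le-\psi=\varphi-\rho-S\le-\rho+C_\kappa .
$$
This gives~\eqref{key} after discarding $\{\varphi'>\varphi+1\}$.

\medskip
{\em Step 3: comparison near $E$.}
Choose coordinates on a small polydisc around a general point of
$E=\{z_1=0\}$. We may assume that $z_1^{-v}\alpha$ is a nowhere zero
logarithmic form there, and that $\mu$ has a smooth positive density
off $E$. For small $r>0$, let
$$
U_r=\{r<|z_1|<2r,\ |z_j|<1\text{ for }j>1\},
$$
and consider the closed form
$\beta=i|z_1|^{-2}dz_1\wedge d\bar z_1+\sum_{j>1}i\,dz_j\wedge
d\bar z_j$. The $\beta^d$-volume of $U_r$ is independent of $r$.

Take a cutoff function $\zeta(z_1/r,z_2,\dots,z_d)$, equal to $1$ on
$U_r$ and supported in a similar larger region $U'_r$. Then
$\pm dd^c\zeta\le C\beta$, and $\beta^d\le Cr^{-2}dV$ on $U'_r$.
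By~\eqref{skoda} and Jensen's inequality,
$\int_{U'_r}(|\varphi|+|\rho|)\beta^d\le C|\log r|$. Integration by
parts now gives
$$
\int_{U_r}\omega\wedge\beta^{d-1}
\le\int\zeta\,(\theta+dd^c\varphi)\wedge\beta^{d-1}\le C|\log r| .
$$
Therefore $\omega\le C|\log r|\beta$ and $\rho\ge-C|\log r|$ on a
subset of $U_r$ with at least half of its volume. The $\mu$-measure
of this subset has a positive lower bound which depends on $r$, but
not on $\eta$. Choosing $\eta$ small in terms of $r$ and $\kappa$, we
find a point of this subset where~\eqref{key} holds.

At this point $|\alpha|^2\ge C^{-1}r^{2v}|\log r|^{-q}$. On the other
hand, $\varphi-\sigma\ell_E$ is $(\theta-\sigma\theta_E)$-psh with
bounded mean, so $\varphi\le 2\sigma\log r+C$ on $U_r$. Hence
$$
2v\log r-q\log|\log r|\le 2\sigma\log r+\frac C\kappa|\log r|
+C_\kappa .
$$
Letting $r\to 0$ gives $2(\sigma-v)\le C/\kappa$. Since $\kappa$ is
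arbitrary, $\sigma\le v$.
\end{proof}

\section{Approximately adjoint divisors}

\begin{defn}
Let $(X,B)$ be a klt log variety. A $\Q$-Cartier divisor $D$ is {\em
approximately adjoint} if there are an ample Cartier divisor $H$ and
a rational $\epsilon>0$ with the following property. For every
rational $u>0$ there is $\Delta_u\ge 0$ such that
$$
K_X+B+\Delta_u\sim_\Q D+uH
$$
and $(X,B+(1+\epsilon)\Delta_u)$ is klt.
\end{defn}

In this case $D-(K_X+B)$ is pseudo-effective, and
\begin{equation}\label{unif}
a_E(X,B+\Delta_u)>\frac{\epsilon}{1+\epsilon}\,a_E(X,B)
\quad\text{for all $E$ and $u$.}
\end{equation}
So a small multiple of any fixed effective $\Q$-Cartier divisor, on
$X$ or on a resolution, can be added to all the boundaries at once
without losing the klt property.

\begin{prop}\label{appr}
Let $(X,\cF,B,t)$ be an adjoint foliated minimal model, with $X$
$\Q$-factorial. Then $D=K/(1-t)$ is approximately adjoint on $(X,B)$.
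\end{prop}

\begin{proof}
Put $L=t(N+D)$, so that $D=K_X+B+L$. The numbers in~\eqref{klt} have
bounded denominators, so they are at least some $\delta>0$. Fix an
ample Cartier divisor $H$. Call a rational number $u>0$ admissible if
$(X,B+\Delta)$ is klt for some effective $\Delta\sim_\Q L+uH$. Large
numbers are admissible.

Let $u$ be admissible. Then $K_X+B+\Delta\sim_\Q D+uH$ is ample. By
Theorems~\ref{cp} and~\ref{forms}, $N+D+uH$ is pseudo-effective and
$\sigma_E(N+D+uH)\le v_E(\cF)$. Multiplying by $t$, we see that
$L+tuH$ is pseudo-effective and
\begin{equation}\label{it}
\sigma_E(L+tuH)\le t\,v_E(\cF)\le a_E(X,B)-\delta .
\end{equation}
By Theorem~\ref{pklt}(1), every rational $u'>tu$ is admissible. Since
$t<1$, all positive rational numbers are admissible.

Letting $u\to 0$ in~\eqref{it}, we find that $L$ satisfies the
hypothesis of Theorem~\ref{pklt}. So does $(1+\epsilon)L$, for some
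$\epsilon>0$. Now apply Theorem~\ref{pklt}(1) to the big divisors
$(1+\epsilon)(L+uH)$.
\end{proof}

\section{Numerically trivial fibers}

The next lemma adapts Cao's argument for manifolds with nef
anticanonical class~\cite{Cao}.

\begin{lem}\label{alb}
Let $(W,B)$ be a klt log variety with $K_W$ $\Q$-Cartier, on which
some numerically trivial divisor is approximately adjoint. Let
$p\colon W\to A$ be the Albanese morphism. Then $p$ is a contraction.
After base change by an isogeny of $A$, the homomorphism
$\Aut^0(W,B)\to A$ is surjective.
\end{lem}

\begin{proof}
We have $K_W+B+\Delta_u\equiv uH$ for all rational $u>0$.

\medskip
{\em Step 1: $p$ is a contraction, and it is smooth in codimension
one on $W$.}
Apply Theorem~\ref{cp} to the foliation by the fibers of $p$, and let
$u\to 0$. It follows that $(\alpha)\cdot H^{\dim W-1}\le 0$ for any
form $\alpha$ defining this foliation. Hence the non-zero pullbacks
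of constant forms of degree $\dim p(W)$ have no divisorial zeros, and
are proportional to each other. So $p(W)$ has constant Gauss map,
which gives $p(W)=A$, and $p$ is smooth in codimension one. By
purity, the Stein factorization is \'etale over $A$. It is trivial by
the universal property of $A$.

In particular, no divisor maps to a subset of codimension at least
two, so direct images of line bundles are reflexive. These properties
and the hypotheses persist under isogenies of $A$.

\medskip
{\em Step 2: a pseudo-effective $p$-ample divisor $M$ is nef.}
For $\delta>0$, write $M+\delta H\sim_\Q\Gamma\ge 0$.
By~\eqref{unif}, there is $\eta>0$ such that
$(W,B+\Delta_u+\eta\Gamma)$ is klt for all $u$. Its log canonical
class $uH+\eta(M+\delta H)$ is $p$-ample. It is nef by the Cone
Theorem, because $A$ contains no rational curves. Let $u\to 0$, and
then $\delta\to 0$.

\medskip
{\em Step 3: if $M$ is Cartier, nef and $p$-ample, then $p_*\cO_W(M)$
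is nef.}
Let $\Theta$ be very ample on $A$. For $j>0$ and small $u$, the class
$M+jp^*\Theta-uH$ is ample. By Kawamata--Viehweg vanishing for
$(W,B+\Delta_u)$ and Castelnuovo--Mumford regularity, the sheaf
$p_*\cO_W(M)\otimes\cO_A((\dim A+1)\Theta)$ is globally generated.
The same holds, with the same $\Theta$, after base change by
multiplication by $m$. Since $[m]^*\Theta\equiv m^2\Theta$, the claim
follows by letting $m\to\infty$.

\medskip
{\em Step 4: put $\cE_l=p_*\cO_W(lH)$ and
$\theta_l=c_1(\cE_l)/(l\rank\cE_l)$. Then $M_l=H-p^*\theta_l$ is
nef.}
Here we assume, as we may, that $H$ is very ample. Let
$r=\rank\cE_l$. In the $r$-fold fiber product of $W$ over $A$, let
$U$ be the open set where $p$ is smooth at all $r$ points and $\cE_l$
is locally free. Let $Y$ be a resolution of the closure of $U$ which
is an isomorphism over $U$, with projections $p_i\colon Y\to W$. The
map $\det\cE_l\to\cE_l^{\otimes r}$ defines an effective divisor
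$\Gamma\sim_\Q l\sum p_i^*M_l$ on $U$, and also on the general fiber
of the fiber product.

By~\eqref{unif}, the boundary $\sum p_i^*(B+\Delta_u)+\eta\Gamma$ is
klt on this general fiber, for some $\eta>0$ independent of $u$.
Extend it from $U$ to an effective divisor $\Delta_Y$ on $Y$, with
large coefficients off $U$. Since $K_{Y/A}=\sum p_i^*K_W$ on $U$,
$$
K_{Y/A}+\Delta_Y\equiv\sum_i p_i^*(uH+\eta lM_l)+Z,
$$
where $Z\ge 0$ is disjoint from $U$. The klt pair on the general
fiber has ample log canonical divisor. For large and divisible $m$,
its $m$-canonical forms have finite norm and no common zeros on $U$.

Hence the weight given by Theorem~\ref{bp} is finite at the general
point of the diagonal. Restrict it to the strict transform of the
diagonal, and push forward to $W$. By Step 1, the contribution of $Z$
is exceptional over $W$. So $uH+\eta lM_l$ is pseudo-effective. Let
$u\to 0$ and apply Step 2.

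\medskip
{\em Step 5: flatness.}
Apply Step 3 to $kM_l$, after an isogeny which makes $\theta_l$
integral. It shows that $\theta_k-\theta_l$ is pseudo-effective. By
symmetry, all the $\theta_l$ are numerically equal. After one
isogeny, we obtain a nef and $p$-ample Cartier divisor $M$ such that
the sheaves $p_*\cO_W(kM)$ are reflexive and nef, with $c_1\equiv 0$.
Such sheaves are numerically flat vector
bundles~\cite[Theorem 1.2]{HIM}.

For $k\gg 0$, the divisor $K_W+kM$ is nef by the Cone Theorem. Also
$-(K_W+B)$ is pseudo-effective. Their sum $kM-B$ is nef by Step 2.
Choose $b>0$ with $bB$ Cartier. For $k\gg 0$, the sheaf
$p_*\cO_W(kM-bB)$ is then a nef subsheaf of a numerically flat
bundle. So it has $c_1\equiv 0$, and it is numerically flat as well.

Numerically flat bundles carry flat holomorphic connections which are
compatible with tensor products and with all $\cO_A$-linear
maps~\cite[Section 3]{Si}. Thus the vector fields of $A$ lift to
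derivations of $\bigoplus_kp_*\cO_W(kM)$ which preserve the ideal of
$bB$ in large degrees. These define vector fields on $W$ which are
tangent to $B$ and lift those of $A$.
\end{proof}

\begin{prop}\label{tors}
Let $(X,\cF,B,t)$ be an adjoint foliated minimal model, with $X$
$\Q$-factorial. Then $K$ is torsion on the generic fiber of its nef
reduction $X\dashrightarrow T$.
\end{prop}

\begin{proof}
We may assume $t>0$, since the case $t=0$ is the same as the case
$\cF=T_X$. Let $W$ be the geometric generic fiber. It is defined over
$k=\overline{\C(T)}$, which is isomorphic to $\C$ as a field. We keep
the notation $B,N,K$ for the restrictions to $W$. Since $K\equiv 0$
on $W$, a multiple of $K$ is the pullback of some $\chi\in\Pic^0(A)$,
where $A$ is the Albanese variety. We show that $\chi$ is torsion.

By Proposition~\ref{appr}, Lemma~\ref{alb} applies to $(W,B)$. Replace
$W$ by the \'etale cover given there. Let $G$ be the largest
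anti-affine subgroup of $\Aut^0(W,B)$, that is, the largest subgroup
with $\cO(G)=k$. It is connected and commutative, and it maps onto
$A$ by Rosenlicht's decomposition (see~\cite{Br}). Every homomorphism
from $G$ to a linear algebraic group is trivial.

\medskip
{\em Step 1: $N$ is $G$-linearized on the smooth locus $W^\circ$.}
The form $\alpha$ is a non-zero section of $\Omega^q_{W^\circ/\C}(N)$.
This sheaf has a filtration with quotients
\begin{equation}\label{filt}
\Omega^{q-j}_{k/\C}\otimes_k\Omega^j_{W^\circ/k}(N).
\end{equation}
So some $\Omega^j_{W^\circ/k}(N)$ has a non-zero section $\beta$.

The group $G$ preserves $K_W+B\equiv-tN$ and acts trivially on
$\Pic^0(W)$. Hence it preserves the class of a Cartier multiple $mN$.
It therefore acts on the projectivization of the finite dimensional
space $H^0(W^\circ,(\Omega^j_{W^\circ/k})^{\otimes m}(mN))$, and this
action is trivial. In particular it fixes $[\beta^{\otimes m}]$. So
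the image of $\beta\colon\cO(-N)\to\Omega^j_{W^\circ/k}$ is
$G$-stable, which linearizes $N$. All the spaces
$H^0(W^\circ,\Omega^i_{W^\circ/k}(N))$ are now finite dimensional
$G$-modules, hence trivial.

\medskip
{\em Step 2: $G$ contains no copy of $\Gm$.}
Otherwise $k(W)=k_0(z)$, where $\Gm$ fixes the field $k_0$ and scales
$z$. A root of unity in $\Gm$ acts on the sections of
$\Omega^q_{W^\circ/\C}(N)$ with finite order. It acts unipotently, by
Step 1 and~\eqref{filt}. So it fixes $\alpha$.

Expand $\alpha$ in a basis made from $dz/z$ and forms over $k_0$, and
divide it by one of its non-zero coefficients. The new coefficients
are invariant under all roots of unity, so they lie in $k_0$. Thus
$\cF$ is defined by a form $\alpha_0=\alpha'+\alpha''\wedge dz/z$,
with $\alpha',\alpha''$ forms of $k_0$ over $\C$. Choose also a
non-zero top degree form $\tau=\tau'\wedge dz/z$ of the same kind.
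The divisor
$$
\Theta=(\tau)+B-t(\alpha_0)\sim_\Q K
$$
is $\Gm$-invariant.

Let $E_0,E_\infty$ be the divisorial valuations $z=0$ and $z=\infty$
over $k_0$. They are unramified over divisorial valuations of $X$,
so~\eqref{klt} holds for them. Both $\tau$ and $\alpha_0$ have
logarithmic order zero along them. Hence the left hand side
of~\eqref{klt} equals $-\mult_E\Theta$ for $E=E_0,E_\infty$. On the
normalization of the closure of a general orbit, the pullback of
$\Theta$ is supported at $0$ and $\infty$. Its degree is
$\mult_{E_0}\Theta+\mult_{E_\infty}\Theta<0$. This contradicts
$K\equiv 0$.

\medskip
{\em Step 3: $\chi$ is torsion.}
By Step 2, $G$ is an extension of an abelian variety $A_G$ by a vector
group. So $\Pic(A_G)\to\Pic(G)$ is injective. By Step 1, a multiple
of $K$ is $G$-linearized on $W^\circ$, so its pullback by an orbit
map $G\to W^\circ$ is trivial. Hence $\chi$ becomes torsion on $A_G$.
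Since $A_G\to A$ is surjective, $\chi$ is torsion.
\end{proof}

\section{Reduction to the base}

\begin{thm}\label{good}
Let $(X,B)$ be a $\Q$-factorial klt log variety, and let $D$ be nef
and approximately adjoint. Assume that $\nu(X,D)=n(X,D)$, and that
$D$ is torsion on the generic fiber of its nef reduction. Then $D$ is
semi-ample.
\end{thm}

\begin{proof}
{\em Step 1: descent of $D$.}
Flatten the nef reduction. We obtain a birational morphism
$\pi\colon Y\to X$ and an equidimensional contraction
$f\colon Y\to T$, with $Y$ normal, $T$ smooth and $\Exc(\pi)$
vertical. We may assume $\dim T>0$. The nef divisor $\pi^*D$ is
$\Q$-linearly equivalent to a vertical one. By the proof
of~\cite[Lemma 3.5]{Am}, $\pi^*D\sim_\Q f^*D_T$ for a nef divisor
$D_T$. It is big, because $\nu(X,D)=\dim T$.

Let $h\colon Y'\to Y$ be a resolution, and put $f'=fh$ and
$\pi'=\pi h$. Write $K_{Y'}+B'=\pi'^*(K_X+B)$. As $X$ is
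$\Q$-factorial, $\Exc(\pi)$ is the support of an effective Cartier
divisor. So there is a divisor $Z'=h^*Z+Z''$ with $B'+Z'\ge 0$, where
$Z\ge 0$ is Cartier and $\pi$-exceptional, and $Z''\ge 0$ is
$h$-exceptional. Let $Z_T\ge 0$ be the largest divisor with
$f^*Z_T\le Z$. Then $R=Z-f^*Z_T$ is as in Lemma~\ref{deg}. Choose
$b\ge 1$ such that
$$
Q=bD_T-K_T+Z_T
$$
is big, and choose $G\ge 0$ such that $Q-G$ is ample.

\medskip
{\em Step 2: there is $\eta>0$ such that, for every prime divisor
$\Gamma$ over $T$,}
\begin{equation}\label{base}
\sigma_\Gamma(Q)\le a_\Gamma(T,0)+\mult_\Gamma Z_T
-\eta\mult_\Gamma G .
\end{equation}
By~\eqref{unif}, we can choose $\eta>0$ such that the pair
$(Y',B'+\pi'^*\Delta_u+\eta f'^*G)$ has positive log discrepancies for
all $u$.

Fix $u$. The divisor $K_X+B+\Delta_u$ is ample. Let $s_1,\dots,s_r$ be
$m$-canonical forms which generate its $m$-th multiple. Let
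$\vartheta$ be the density of the measure $f'_*\sum_j|s_j|^{2/m}$
with respect to a smooth volume form $dV_T$. By the choice of $\eta$,
\begin{equation}\label{int}
\int_T\vartheta\,e^{-\eta\ell_G}dV_T<\infty .
\end{equation}
Apply Theorem~\ref{bp} to $f'$ and $B'+Z'+\pi'^*\Delta_u$. As sections
of the corresponding bundle, the $s_j$ generate the ideal of $mZ'$.
So the class
$$
Q_u=f'^*(D_T-K_T)+Z'+u\pi'^*H
$$
has a semi-positive metric whose weight satisfies
$\Psi\ge\ell_{Z'}-\log(\vartheta\circ f')-C$ almost everywhere.

Given $\Gamma$, choose smooth models on which a prime divisor $E$
over $Y'$ maps onto $\Gamma$. Near a general point of $E=\{z_1=0\}$,
the map has the form $y=(z_1^e,z_2,\dots,z_{\dim T})$. There we have
$\Psi\le\sigma_E(Q_u)\log|z_1|^2+C$. Hence, near a general point of
$\Gamma$,
$$
\vartheta\ge C^{-1}|y_1|^{2(\mult_EZ'-\sigma_E(Q_u))/e}
$$
almost everywhere. Together with~\eqref{int}, this gives
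$$
\sigma_E(Q_u)\le\mult_EZ'
+e\bigl(a_\Gamma(T,0)-\eta\mult_\Gamma G\bigr).
$$
Let $u\to 0$, and add the nef divisor $(b-1)f'^*D_T$. We obtain the
same bound for the class $h^*(f^*Q+R)+Z''$. Lemma~\ref{deg} turns it
into~\eqref{base}.

\medskip
{\em Step 3: there is an effective $\Delta_T\sim_\Q Q$ such that
$(T,\Delta_T-Z_T)$ has positive log discrepancies.}
Let $\mathfrak b_k$ be the base ideal of $|kQ|$. Fix a large and
divisible integer $c$, and let $k>c$ be a multiple of $c$. The sheaf
$\cJ(\|(k-c)Q\|)\otimes\cO_T(kQ-cG)$ is globally
generated~\cite[Corollary 11.2.13]{La}. By subadditivity, the order
of $\cJ(\|(k-c)Q\|)$ along $\Gamma$ is at most $k\sigma_\Gamma(Q)$.
Therefore
$$
\mult_\Gamma\mathfrak b_k\le k\sigma_\Gamma(Q)+c\mult_\Gamma G .
$$
Take $k>c/\eta$. If $\mult_\Gamma G>0$, then~\eqref{base} gives
$$
\tfrac1k\mult_\Gamma\mathfrak b_k<a_\Gamma(T,0)+\mult_\Gamma Z_T .
$$
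If $\mult_\Gamma G=0$, this also holds, since the left hand side is
zero. So we may take for $k\Delta_T$ a general member of $|kQ|$.

\medskip
{\em Step 4: finite generation.}
We have $K_T+\Delta_T-Z_T\sim_\Q bD_T$. On a log resolution
$g\colon T'\to T$, this becomes
$$
K_{T'}+\Delta^+\sim_\Q g^*(bD_T)+\Delta^- ,
$$
where $(T',\Delta^+)$ is a klt log variety, $\Delta^-\ge 0$ and
$g_*\Delta^-\le Z_T$. Since $f^*Z_T$ is $\pi$-exceptional, divisible
multiples of $bD_T+Z_T$ and of $bD_T$ have the same sections. So the
section ring of $bD_T$ is, up to truncation, the log canonical ring of
$(T',\Delta^+)$. It is finitely generated by~\cite{BCHM}. As $D_T$ is
nef and big, it is semi-ample~\cite[Theorem 2.3.15]{La}. Hence so is
$D$.
\end{proof}

Both theorems of the introduction can be checked on a small
$\Q$-factorialization~\cite{BCHM}. So we assume that $X$ is
$\Q$-factorial, and we put $D=K/(1-t)$.

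\begin{proof}[Proof of Theorem~\ref{num}]
A semi-ample divisor satisfies $\nu=n$. Conversely, if
$\nu(X,K)=n(X,K)$, then Theorem~\ref{good} applies to $D$, by
Propositions~\ref{appr} and~\ref{tors}. Finally, $\nu(X,K)=0$ if and
only if $n(X,K)=0$. So the two dimensions agree when $n(X,K)\le 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the following two results.
\begin{itemize}
\item[(a)] A projective generalized log canonical $\Q$-pair with
pseudo-effective adjoint divisor has a minimal model~\cite{OA3}.
Consequently, if it is $\Q$-factorial and klt, its MMP with scaling
of an ample divisor terminates~\cite[Theorem 4.1]{HL}.
\item[(b)] Let $(X',B')$ be a klt log variety with $K_{X'}+B'$
pseudo-effective, and let $M$ be a nef $\Q$-Cartier divisor. If
$K_{X'}+B'+M$ is nef, it is numerically equivalent to a semi-ample
divisor~\cite{OA2}.
\end{itemize}
Let $rD$ be Cartier, and put $m=(2\dim X+1)r$. Run the
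$(K_X+B+mD)$-MMP with scaling, with $mD$ as nef part. By the bound on
the lengths of extremal rays, every step is $D$-trivial and keeps
$rD$ nef and Cartier. In particular it is a step of the
$(K_X+B)$-MMP. By (a), we reach a klt log variety $(X',B')$ on which
$K_{X'}+B'+mD'$ is nef. The divisors $D$ and $D'$ have the same
pullback to a common resolution.

By (b), the divisor $P=K_{X'}+B'+(m+1)D'$ satisfies
$\nu(X',P)=n(X',P)$. Every $P$-trivial curve is $D'$-trivial, so
$n(X',D')\le n(X',P)$. By Proposition~\ref{appr}, the divisor
$(m+2)D'-P=D'-(K_{X'}+B')$ is pseudo-effective, so
$\nu(X',P)\le\nu(X',D')$. Thus $\nu(X,K)=n(X,K)$, and
Theorem~\ref{num} applies.
\end{proof}

\section{An example in nef dimension three}\label{ex}

We check that pseudo-effectivity is needed in Theorem~\ref{main}. The
foliation below is classical: it is the Gauss--Manin connection of a
family of elliptic curves, which underlies Picard's solutions of the
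sixth Painlev\'e equation.

Let $S\to C$ be the elliptic modular surface of level $4$. It is a
semi-stable elliptic K3 surface. Let $\Sigma$ be the sum of its
singular fibers. The bundle $\cE=\Omega^1_S(\log\Sigma)$ is an
extension of pullbacks of two ample line bundles on $C$. So the
tautological class $\xi$ on $X=\mathbb P(\cE)$ is nef. We have
$K_X=-2\xi+\Sigma$, where $\Sigma$ also denotes its pullback.

The surface $S\setminus\Sigma$ is a quotient of $\mathbb H\times\C$ by
projective transformations of the coordinates $(\tau,z)$. Hence the
tangent lifts of straight lines define a rank one foliation $\cF$ on
$X$. Near $\Sigma$, the functions $\tau,z$ are affine in the
logarithms of toric coordinates $x,y$. There $\cF$ is generated by
$a\,x\partial_x+b\,y\partial_y$ at the direction $[a:b]$. Thus
$\cF\simeq\cO_X(-\xi)$ is a subbundle of $T_X(-\log\Sigma)$, and it is
saturated in $T_X$. Locally, a defining logarithmic $2$-form of $\cF$
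divides a generator of $\Omega^3_X(\log\Sigma)$. So
$$
v_E(\cF)\le a_E(X,\Sigma)+\mult_E\Sigma=a_E(X,0)
$$
for all $E$. Take $B=0$ and $\frac23<t<1$. Then
$$
K=(3t-2)\xi+(1-t)\Sigma
$$
is nef, and $(X,\cF,0,t)$ is an adjoint foliated minimal model.

The Kodaira--Spencer class of a general fiber of $S\to C$ is
non-zero. So $\cE$ restricts to the non-split extension of $\cO$ by
$\cO$, and the general fiber of $X\to C$ is one of the elliptic ruled
surfaces in~\cite[Theorem 0.3]{Am}. On this surface $\xi^2=0$, and
only one curve is $\xi$-trivial. Therefore $K$ is not big, but it is
positive on every curve through a very general point. Hence
$n(X,K)=3>\nu(X,K)$, and $K$ is not semi-ample.

\end{document}
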